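\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage{amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Homoclinic orbits and horseshoes for the perturbed \\ KdV--Burgers and Gardner equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Traveling waves of the KdV--Burgers ($n=1$) and Gardner ($n=2$) equations with dissipation and a linear perturbation satisfy $U'''+U''+(U^n-v)U'+\epsilon U=0$. For $n=1$ we prove that chaotic waves exist at some speed $v$ if and only if $\epsilon>0$, and at $v=0$ we code such waves by infinitely many symbols. It follows that Sprott's simplest dissipative flow has positive topological entropy for every positive value of its parameter. We also show that the homoclinic theorem of Mancas and Adams fails as stated, and we construct Shil'nikov homoclinic orbits by a shooting argument. Finally, for every $n$, including the Gardner equation, we obtain horseshoes made of soliton trains at large speeds. No proof uses numerical computation.
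\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the family of equations
\begin{equation}\label{pde}
u_t+\alpha u^nu_x+\beta u_{xxx}+\gamma u_{xx}+\delta u=0,
\end{equation}
where $n$ is a positive integer, $\alpha\beta\gamma\neq0$, and $\alpha\beta>0$ if $n$ is even. It contains the KdV--Burgers equation ($n=1$) and the Gardner equation ($n=2$), each with a linear perturbation. For $n=1$, Allen and Rowlands \cite{AR} derived a solitary wave by a perturbation expansion, and Feng and Kawahara \cite{FK} computed periodic and solitary waves. Small periodic waves for related source terms, and their instability, are treated in \cite{NP,KP}.

The closest work is that of Mancas and Adams \cite{MA}. They found a supercritical Hopf bifurcation for $n=1,2$. Along one line of parameters they observed a period-doubling cascade for $n=1$ and no chaos for $n=2$. Their main theorem asserts that, for $n=1$, a homoclinic orbit and horseshoe chaos are present whenever the equilibrium is a saddle-focus obeying Shil'nikov's inequality. That assertion is false (Proposition~\ref{nohom}), so the existence of chaotic waves still requires a proof.

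As in \cite{MA}, we rescale $u,x,t$ to make $\alpha=\beta=\gamma=1$. A wave $U(\xi)$ with $\xi=x-vt$ then solves
\begin{equation}\label{ode}
U'''+U''+(U^n-v)U'+\epsilon U=0,\qquad \epsilon=\delta\beta^2/\gamma^3,
\end{equation}
which we regard as a flow $\varphi$ in the variables $(U,U',U'')$. Two well-known systems are special cases. Sprott's equation \cite{Sp}
\begin{equation}\label{sprott}
\dddot x+A\ddot x-\dot x^2+x=0,\qquad A>0,
\end{equation}
becomes \eqref{ode} with $n=1$, $v=0$, $\epsilon=A^{-3}$ under $U=-2\dot x/A^2$, $\xi=At$. This change of variables is invertible, because \eqref{sprott} gives $x$ in terms of its derivatives. Sprott found chaos numerically in a narrow range near $A=2.02$; see also \cite{ZH}. For $n=2$, \eqref{ode} is the Moore--Spiegel oscillator \cite{MS} with parameters $T=\epsilon$ and $R=v+\epsilon$. It has been studied by averaging \cite{BMS} and by topological methods \cite{Ig}. We know of no earlier proof of chaos for either system.

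We say that \eqref{ode} has a \emph{horseshoe on $N$ symbols}, $N\ge2$, if a surface transverse to the flow contains disjoint compact sets $K_1,\dots,K_N$ with the following property. There is a return map $P(\zeta)=\varphi_{\tau(\zeta)}(\zeta)$ from their union to the surface, with $\tau>0$ continuous, such that every sequence $(i_k)_{k\in\mathbb Z}$ of symbols is realized by points $\zeta_k\in K_{i_k}$ with $P(\zeta_k)=\zeta_{k+1}$, and periodic sequences are realized by periodic points. A horseshoe yields infinitely many periodic waves and a compact invariant set of positive topological entropy (see the Appendix). We prove three results.
\begin{enumerate}[i)]
\item For $n=1$ there are uncountably many parameter values with a Shil'nikov homoclinic orbit (Theorem~\ref{hom}).
\item For $n=1$, \emph{every} $\epsilon>0$ and every $N$, there is a horseshoe on $N$ symbols at all small speeds (Theorem~\ref{main}). The condition $\epsilon>0$ is necessary.
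\item For \emph{every} $n$ and $N$, there is a horseshoe on $N$ symbols in an unbounded region of parameters with nonempty interior (Theorem~\ref{trains}).
\end{enumerate}
Auxiliary notation is local to the section in which it is introduced.

\section{Linear stability analysis}\label{lin}
Multiplying \eqref{ode} by $U$ shows that a periodic solution satisfies
\begin{equation}\label{per}
\int U'^2\,d\xi=\epsilon\int U^2\,d\xi
\end{equation}
over a period. Thus for $\epsilon\le0$ there is no nonconstant periodic wave, and hence no horseshoe. From now on $\epsilon>0$.

The origin is the only equilibrium, and its characteristic polynomial is $\Lambda(\lambda)=\lambda^3+\lambda^2-v\lambda+\epsilon$. It loses stability on the Hopf line $v=-\epsilon$ \cite{MA}. For $v>-\epsilon$ we have $\Lambda(-1)>0$, so there is a root $\lambda_1=-1/d$ with $0<d<1$. Setting $a=(1-d)/2$ and $b=\epsilon d^3$, we obtain
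\begin{equation}\label{par}
\lambda_{2,3}=\frac{a\pm\sqrt{a^2-b}}{d},\qquad v=\frac{2a-b}{d^2},\qquad \epsilon=\frac b{d^3},\qquad d=1-2a .
\end{equation}
Hence $0<a<\frac12$, $b>0$ are coordinates on the region $v>-\epsilon$. The eigenvalues $\lambda_{2,3}$ are complex exactly when $b>a^2$, and then both Shil'nikov conditions hold:
\begin{enumerate}
\item[] (B1): $\lambda_1\,\mathrm{Re}\,\lambda_{2,3}<0$,
\item[] (B2): $|\lambda_1|>|\mathrm{Re}\,\lambda_{2,3}|$.
\end{enumerate}
Shil'nikov's theorem \cite{Sh} states the following. If a smooth three-dimensional flow has a homoclinic orbit to an equilibrium with $\lambda_1$ real, $\lambda_{2,3}$ nonreal, and (B1), (B2), then every neighborhood of the homoclinic loop contains hyperbolic horseshoes on arbitrarily many symbols. So the whole difficulty lies in finding a homoclinic orbit.

\section{Shil'nikov's analysis of homoclinic orbits}
Let $n=1$. We reverse the independent variable by writing $U=d^{-2}u(s)$ with $s=-\xi/d$. Then
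\begin{equation}\label{back}
\dddot u=d\,\ddot u+(2a-b-u)\dot u+bu .
\end{equation}
With $z=\ddot u+2a\dot u+bu+\frac12u^2$ and $W=z-\dot u-2au$, this gives
\begin{equation}\label{zsys}
\ddot u+2a\dot u+bu=z-\tfrac12u^2,\qquad \dot z=z-\tfrac12u^2,\qquad \dot W=bu .
\end{equation}
We also use these equations at the limiting values $a=0$, $a=\frac12$ and $b=0$. The origin has the simple eigenvalue $1$, and the other two eigenvalues have nonpositive real part. Let $\Gamma$ be the branch of the unstable manifold on which
\begin{equation}\label{exp}
u=e^s-\frac{e^{2s}}{4+4a+b}+O(e^{3s}),\qquad s\to-\infty .
\end{equation}
It depends continuously on $(a,b)$. Along every nonzero solution $e^{-s}z$ is strictly decreasing. So $z$ can change sign only once, from positive to negative, and \emph{a homoclinic orbit has $z>0$ throughout}.

\begin{proposition}\label{nohom}
Let $n=1$. If $\epsilon>0$ is small enough and $-\epsilon<v\le0$, the origin is a saddle-focus satisfying (B1) and (B2), but \eqref{ode} has no homoclinic orbit.
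\end{proposition}
\begin{proof}
Since $v\le0$, we have $b\ge2a>a^2$, which gives the first claim. On the branch $u\sim-e^s$ we have $z<0$ from the start, so only $\Gamma$ could be homoclinic. At $a=b=0$ we have $z=\dot u$ on $\Gamma$, and $\dot u$ becomes negative by Step 1 below. By continuity $z$ becomes negative for all small $a,b$. Finally, $(a,b)\to(0,0)$ as $\epsilon\to0$ with $|v|\le\epsilon$.
\end{proof}

This contradicts Theorem III.1 of \cite{MA}. The construction given there uses a series in $e^{-\lambda_1\xi}$ for $\xi<0$. That requires $\Lambda(-\lambda_1)=0$, whereas $\Lambda(-\lambda_1)=2(\lambda_1^2+\epsilon)>0$.

Homoclinic orbits do exist at other parameters. We find them by shooting, a method used for the Lorenz equations in \cite{HT}. We shoot where the eigenvalues are real, and then cross the curve $b=a^2$ of double eigenvalues. Homoclinic bifurcations at such a crossing were studied by Belyakov \cite{Be}.

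\begin{theorem}\label{hom}
Let $n=1$. There is $\vartheta_0>1$ such that for every $\vartheta\in(0,\vartheta_0)$ there is $a\in(0,\frac12)$ for which \eqref{ode}, with
\[
v=\frac{2a-\vartheta a^2}{(1-2a)^2},\qquad \epsilon=\frac{\vartheta a^2}{(1-2a)^3},
\]
has a homoclinic orbit to the origin. For $1<\vartheta<\vartheta_0$ the origin is a saddle-focus satisfying (B1) and (B2), so hyperbolic horseshoes on arbitrarily many symbols accumulate on this orbit.
\end{theorem}
\begin{proof}
In Steps 1--3 we fix $\vartheta\in(0,1]$ and take $b=\vartheta a^2$ with $0\le a\le\frac12$. Let $G$ solve $\ddot G+2a\dot G+bG=0$ with $G(0)=0$, $\dot G(0)=1$. Then $G>0$ on $(0,\infty)$, and $G$ is integrable there if $a>0$. On $\Gamma$,
\begin{equation}\label{green}
u=G*(z-\tfrac12u^2),\qquad \dot u-u=-G*(u\dot u),
\end{equation}
where $(G*f)(s)=\int_{-\infty}^sG(s-t)f(t)\,dt$. By \eqref{zsys}, the solution exists as long as $u$ stays finite.

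\emph{Step 1: $\dot u$ has a first zero $s_1$, and $\ddot u(s_1)<0$.}
Up to the first zero of $\dot u$, put $w=\dot u/u$, $\omega=W/u$ and $\sigma=\frac12u-2a+b-\omega$. Then
\begin{equation}\label{ratios}
\begin{gathered}
\ddot u=d\dot u-\sigma u,\qquad \dot\sigma=\tfrac12\dot u+w\omega-b,\\
\dot w=-w^2+dw-\sigma=(1-w)(w+2a)+\omega-b-\tfrac12u .
\end{gathered}
\end{equation}
By \eqref{green} we have $w<1$. Hence $\dot W\ge b\dot u$ and $\omega\ge b$, with strict inequality if $b>0$.

Let $u_1=1+4a$ and $w_0(u)=\sqrt{1-u/u_1}$. Since $4+4a+b>2u_1$, \eqref{exp} gives $w>w_0(u)$ near $s=-\infty$. At a point where $w=w_0(u)$ and $0<u<u_1$,
\[
\frac{d}{ds}\big(w-w_0(u)\big)=d\,w(1-w)+\omega-b>0 .
\]
Therefore $w>w_0(u)$ until $u$ reaches $u_1$, which it does at a finite time $s_0$. At that time $W\le b\int_0^{u_1}du/w_0=2bu_1$, so $\sigma(s_0)\ge\frac12-b$.

After $s_0$, and as long as $\dot u\ge2b$, the function $\sigma$ does not decrease. Thus $\dot w\le \frac14d^2+b-\frac12\le-\frac14$. So there is a first time $s'\ge s_0$ with $\dot u\le2b$, and $\sigma(s')\ge\frac12-b$. Put $\tilde\sigma=\sigma-2bd$. Then $\tilde\sigma(s')\ge\frac12-3a^2+4a^3\ge\frac14$.

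While $\tilde\sigma>0$ and $0\le\dot u\le2b$, \eqref{ratios} and $u\ge u_1\ge1$ give
\[
\ddot u\le-u_1\tilde\sigma,\qquad \dot{\tilde\sigma}\ge-\tfrac12(2b-\dot u).
\]
Hence $u_1\tilde\sigma^2+\frac12(2b-\dot u)^2$ does not decrease. Since $2b^2\le a/4$, we get $u_1\tilde\sigma^2\ge u_1/16-2b^2\ge1/16$. So $\ddot u\le-\frac14$ from $s'$ up to and including the time at which $\dot u$ vanishes. This proves Step 1, and it shows that $s_1$ depends continuously on $a$.

\emph{Step 2: the alternative.}
Define two subsets of $[0,\frac12]$:
\begin{align*}
\mathcal O&=\{a:\ \text{for some } s>s_1,\ z(s)<0 \text{ and } \min(u,\dot u)<0 \text{ on } (s_1,s]\},\\
\mathcal U&=\{a:\ \text{for some } s>s_1,\ u(s),\dot u(s),z(s)>0\}.
\end{align*}
They are relatively open by Step 1, and disjoint because $z$ cannot return to positive values. We claim that $\Gamma$ is homoclinic if $a>0$ lies in neither set.

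Write $\lambda^2+2a\lambda+b=(\lambda+a_1)(\lambda+a_2)$ with $a_1,a_2>0$. The function $k=z-\dot u-a_1u=W+a_2u$ satisfies $\dot k=a_2(z-k)$ and $k(-\infty)=0$. Consequently
\begin{equation}\label{key}
z>\dot u+a_1u\quad\text{and}\quad W+a_2u>0\qquad\text{whenever } z\ge0 .
\end{equation}

Suppose there is a first time $s_*>s_1$ with $u\ge0$ and $\dot u\ge0$. Since $a\notin\mathcal O$, we have $z(s_*)\ge0$, and so $z(s_*)>0$ by \eqref{key}. There are three cases at $s_*$.
\begin{enumerate}[(a)]
\item $\dot u>0$.
\item $u=\dot u=0$. Then $\ddot u=z>0$.
\item $u>0=\dot u$. Then $\ddot u\ge0$, and if $\ddot u=0$ then $\dddot u=bu>0$.
\end{enumerate}
In each case $u,\dot u,z>0$ just after $s_*$, which contradicts $a\notin\mathcal U$.

So $\min(u,\dot u)<0$ for all $s>s_1$, and $z\ge0$ throughout because $a\notin\mathcal O$. Thus $u$ decreases while it is nonnegative, and once negative it stays negative. In the latter range $W$ decreases, so \eqref{key} bounds $u$ from below. Hence $u$ is bounded and $\Gamma$ is global.

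If $z$ ever exceeded $\sup u^2$, then $z$ and, by \eqref{green}, $u$ would tend to $+\infty$. So $z$ is bounded, and by \eqref{zsys} so are $\dot u$ and $W$. Since $\dot W=bu$ eventually has one sign, $u$ is integrable, and therefore $u\to0$. Then $z=\frac12\int_s^\infty e^{s-t}u^2\,dt\to0$, and $\dot u\to0$ by \eqref{zsys}. The claim follows.

\emph{Step 3: the endpoints.}
For $a=0$ we have $z=\dot u$, so $0\in\mathcal O$. For $a=\frac12$ we use
\[
\frac{d}{ds}\Big(\tfrac12\dot u^2+\tfrac16u^3-\tfrac12(2a-b)u^2-Wu\Big)=d\,\dot u^2-bu^2=-bu^2 .
\]
The bracket vanishes at $s=-\infty$, so it is negative and decreasing. Hence $\Gamma$ is not homoclinic, and $u$ never vanishes. If $z$ became negative, \eqref{green} would bound $u$ from above, so the solution would be global. Then $z\to-\infty$ would force $u<0$, a contradiction. Thus $\frac12\notin\mathcal O$, and $\frac12\in\mathcal U$ by Step 2. Since $[0,\frac12]$ is connected, the theorem holds for $\vartheta\le1$.

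\emph{Step 4: passage to $\vartheta>1$.}
For $\vartheta=1$ let $a_+=\inf\mathcal U$, $a_-=\sup(\mathcal O\cap[0,a_+])$ and $I=[a_-,a_+]$. Then $I\subset(0,\frac12)$, and $I$ meets neither $\mathcal O$ nor $\mathcal U$.

For $(a,\vartheta)$ near $I\times\{1\}$ the origin is hyperbolic. Its local stable manifold is a graph $z=\psi(u,\dot u)$ that depends continuously on the parameters, with $|\psi|\le C(u^2+\dot u^2)$. Put $S=z-\psi$. By the standard description of a flow near a saddle, there are arbitrarily small open neighborhoods $\mathcal N_0\subset\mathcal N$ of the origin with the following property. An orbit entering $\mathcal N_0$ with $S=0$ stays in $\mathcal N$ and tends to the origin. An orbit entering with $S\neq0$ stays in $\mathcal N$, with $S$ of constant sign, until it comes close to a branch of the unstable manifold. There $u,\dot u,z>0$ if $S>0$, and $z<0$ if $S<0$.

Let $\vartheta=1$, and suppose that $\Gamma(s_2)\in\mathcal N_0$ for some $s_2>s_1$, with $\min(u,\dot u)<0$ on $(s_1,s_2]$. If $S>0$ at $s_2$, then $a\in\mathcal U$. If $S\le0$, then $a\notin\mathcal U$. Indeed, a later point with $u,\dot u,z>0$ would lie in $\mathcal N$, and \eqref{key} would give
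\[
\dot u+a_1u<z\le C(u^2+\dot u^2),
\]
which is impossible for small $\mathcal N$. Moreover $S=0$ gives a homoclinic orbit, while $S<0$ makes $z$ negative. By Step 2, $S$ is therefore positive for $a\in\mathcal U$, negative for $a\in\mathcal O$, and zero otherwise.

Each $a\in I$ has such a time $s_2$. The same time serves for nearby points of $I$, whose orbits then lie on the local stable manifold, where convergence is uniform. By compactness one time $s_2$ serves for all of $I$, and hence for a neighborhood of $I$. So $S(\Gamma(s_2))$ is a continuous function of $(a,\vartheta)$ near $I\times\{1\}$. For $\vartheta=1$ it takes a negative value arbitrarily near $a_-$ and a positive value arbitrarily near $a_+$. It therefore has a zero for every $\vartheta$ close to $1$, and each zero is a homoclinic orbit. The last assertion follows from Section~\ref{lin}.
\end{proof}

\section{Chaotic KdV--Burgers waves for every $\epsilon>0$}
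The horseshoes of this section do not come from the equilibrium. For $n=1$ and $v=0$, the substitution $p=U'+\epsilon$ turns \eqref{ode} into
\begin{equation}\label{psys}
U'=p-\epsilon,\qquad p''+p'+Up=0 .
\end{equation}
The line $p=p'=0$ is invariant. Orbits spiral toward it where $U$ is large and positive, and they leave it where $U$ is negative. We show that an orbit which leaves at $U=-B$ is recaptured near $U=B$, and then winds of order $B^{3/2}$ times. Complicated dynamics organized by an explicit unbounded solution is known from the work of Swinnerton-Dyer and Sparrow on the Falkner--Skan equation \cite{SS}. That equation is reversible, whereas \eqref{psys} is dissipative.

\begin{theorem}\label{main}
Let $n=1$ and $\epsilon>0$.
\begin{enumerate}[i)]
\item Let $v=0$. There are constants $m_0,C_0$ such that, for every sequence of integers $(m_k)_{k\in\mathbb Z}$ with
\begin{equation}\label{adm}
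m_k\ge m_0,\qquad m_{k+1}\ge C_0\,m_k^{2/3},
\end{equation}
equation \eqref{ode} has a solution on $\mathbb R$ with local minima at points $\dots<\xi_k<\xi_{k+1}<\dots$ for which
\[
\big|U(\xi_k)+(3\pi\epsilon m_k)^{2/3}\big|\le\ln^2m_k ,
\]
and $U'+\epsilon$ has exactly $2m_k$ zeros in $(\xi_k,\xi_{k+1})$. The solution is bounded if the sequence is bounded, and it can be chosen periodic if the sequence is periodic.
\item For every $N\ge2$ there is $v_0>0$ such that \eqref{ode} has a horseshoe on $N$ symbols for all $|v|<v_0$.
\end{enumerate}
\end{theorem}

In this section constants may depend on $\epsilon$, and $f\asymp g$ means that $f/g$ lies between two positive constants. We work on the surface of local minima of $U$, with coordinates $(B,\sigma)$ given by
\begin{equation}\label{sec}
U=-B,\qquad p=\epsilon,\qquad p'=\epsilon\big(\sqrt B-\tfrac12+\tfrac14\sigma\big).
\end{equation}
For the solution starting there at $\xi=0$, write $p=r\sin\theta$ and $p'=r\cos\theta$, with $\theta$ continuous and $\theta(0)\in(0,\frac\pi2)$. At every zero of $p$ we have $\theta'=1$, so $\theta$ counts these zeros.

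\begin{lemma}\label{descent}
For large $B$ and $|\sigma|\le1$, the solution crosses $U=0$ transversally at a time $\xi_*=B/\epsilon+O(\ln B)$ which depends continuously on $(B,\sigma)$, and
\[
\ln r(\xi_*)=-\frac{B}{2\epsilon}+O(\ln B),\qquad \theta(\xi_*)=\frac{2}{3\epsilon}B^{3/2}+O(\sqrt B\ln B).
\]
\end{lemma}
\begin{proof}
\emph{Capture.} Define $\rho>0$ by $\rho^2=U^2+2(p+p')$, and set
\[
x=\frac U\rho,\qquad y=\frac{p}{\rho^{3/2}},\qquad f=\frac{x^2-1}2=-\frac{p+p'}{\rho^2}.
\]
From \eqref{psys},
\[
\rho'=-\epsilon x,\qquad x'=\sqrt\rho\,y+\frac{2\epsilon}\rho f,\qquad y'=-y-\sqrt\rho\,f+\frac{3\epsilon}{2\rho}xy .
\]
Let $V(x)=\frac16(x-1)^2(x+2)$. Then $dV/dx=f$ and $\frac23-V=\frac16(x+1)^2(2-x)$. Consider
\[
L=\frac{y^2}2+V(x)+\frac{yf}{4\sqrt\rho}.
\]
For $|x|\le3$ and large $\rho$,
\begin{equation}\label{lyap}
L'=-\Big(1-\frac x4\Big)y^2-\frac{f^2}4+O(\rho^{-1/2})(y^2+f^2)\le-\frac15(y^2+f^2).
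\end{equation}
We have $L\ge\frac23$ on $x=-1$ and on $x=3$. So an orbit cannot leave $\mathcal D=\{-1<x<3,\ L<\frac23\}$ while $\rho$ is large. In $\mathcal D$ the variable $y$ is bounded, and
\[
L\asymp y^2+(x-1)^2,\qquad \tfrac23-L\le C\big(y^2+(x+1)^2\big).
\]
Multiplying these bounds and using \eqref{lyap}, we obtain
\begin{equation}\label{logi}
L'\le-cL\big(\tfrac23-L\big).
\end{equation}

At $\xi=0$ we have $\rho=B+O(B^{-1/2})$ and $0<x+1=O(B^{-3/2})$. Hence $\frac23-V=\frac12f^2(1+O(B^{-3/2}))$. Also $yf<0$, and \eqref{sec} gives
\[
\frac{f^2}{y^2}=\frac{(1+p'/p)^2}{\rho}\ge\frac{(\sqrt B+\frac14)^2}{\rho}\ge1+\frac1{3\sqrt B}.
\]
Since $y\asymp B^{-3/2}$, it follows that $\frac23-L\ge cB^{-7/2}$. So the orbit starts in $\mathcal D$.

By \eqref{logi}, $L$ decreases to the value $B^{-8}$ at a time $\xi_a=O(\ln B)$. Until then $|\rho'|\le3\epsilon$, so $\rho=B+O(\ln B)$ is indeed large. On $[0,\xi_a]$ we have $U\le4B$. Sturm comparison for $e^{\xi/2}p$ shows that the zeros of $p$ are at least $\pi/(2\sqrt B)$ apart there. Thus $\theta(\xi_a)=O(\sqrt B\ln B)$.

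\emph{Descent.} Let
\[
\mathcal E=(p'+\tfrac12p)^2+(U-\tfrac14)p^2=\rho^4\big(f^2+\rho^{-1/2}fy+xy^2\big).
\]
At $\xi_a$ we have $U=B+O(\ln B)$ and $\mathcal E\asymp B^{-4}$. By \eqref{psys},
\[
\mathcal E'=-\mathcal E+U'p^2 .
\]
As long as $U\ge1$ and $|p|<\epsilon$ we have $U'<0$, and so $|p|\le CB^{-2}e^{-(\xi-\xi_a)/2}$. Hence $|p|<\epsilon$ persists, and $U$ decreases to $1$ at a time $\xi_b=B/\epsilon+O(\ln B)$. Since
\[
\int_{\xi_a}^{\xi_b}\frac{|U'|p^2}{\mathcal E}\,d\xi\le\int_{\xi_a}^{\xi_b}\frac{|U'|}{U-\frac14}\,d\xi=O(\ln B),
\]
we get $\ln\mathcal E(\xi_b)=-B/\epsilon+O(\ln B)$.

Put $\omega=\sqrt{U-1/4}$, and define $\phi$ by $\omega p=\sqrt{\mathcal E}\sin\phi$, $p'+\frac12p=\sqrt{\mathcal E}\cos\phi$ and $|\phi-\theta|<\pi$. Then $\phi'=\omega+(\omega'/\omega)\sin\phi\cos\phi$. The second term integrates to $O(\ln B)$. Because $U'=-\epsilon+O(B^{-2})$, the first integrates to $\frac2{3\epsilon}B^{3/2}+O(\sqrt B\ln B)$.

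Finally, $U$ falls from $1$ to $0$ in a bounded time, during which $\ln r$ and $\theta$ change by $O(1)$. The time $\xi_a$ is continuous by \eqref{logi}, and $U'<0$ on $[\xi_a,\xi_*]$. So $\xi_*$ is continuous.
\end{proof}

We say that the orbit \emph{returns} if there is $\xi^+>\xi_*$ with $0<p<\epsilon$ on $[\xi_*,\xi^+)$ and $p(\xi^+)=\epsilon$. In that case $(B^+,\sigma^+)$ denotes the coordinates \eqref{sec} at $\xi^+$. Otherwise we put $B^+=\infty$.

\begin{lemma}\label{exit}
On the set where $p(\xi_*)\ge0\ge p'(\xi_*)$, the function $B^+$ is continuous with values in $(0,\infty]$. It equals $\infty$ where $p(\xi_*)=0$, and $B^+\le CB^{2/3}$ where $p'(\xi_*)=0$. Every return is transverse, and $\sigma^+=O((B^+)^{-1/2})$ when $B^+$ is large and finite.
\end{lemma}
\begin{proof}
While $0<p<\epsilon$ after $\xi_*$, the function $U$ is negative and decreasing, with $|U'|<\epsilon$, and $(e^\xi p')'=-e^\xi Up>0$. So once $p'\ge0$, we have $p'>0$ afterwards, and soon $p''+p'\ge c>0$. The orbit then returns. This also shows that every return is transverse.

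Thus $B^+$ is continuous where it is finite. If the orbit does not return, there are two possibilities. Either $p$ has a simple zero first, and the same holds for nearby orbits. Or $p>0>p'$ for all $\xi>\xi_*$, in which case $U\to-\infty$ and nearby orbits have large $B^+$. This proves continuity.

Suppose $B^+$ is large and finite, so that $\xi^+-\xi_*\ge B^+/\epsilon\ge1$. Let $\lambda_\pm=-\frac12\pm\sqrt{B^++1/4}$ and $g=p'-\lambda_+p$. Then
\[
g'=\lambda_-g-(U+B^+)p ,
\]
and the last term is at most $\epsilon^2$ in absolute value on $[\xi^+-1,\xi^+]$. By the mean value theorem, $|p'|\le2\epsilon$ somewhere in the first half of this interval. At that point $g=O(\sqrt{B^+})$. Integrating from there gives $g(\xi^+)=O((B^+)^{-1/2})$, which is the estimate for $\sigma^+$.

Now let $p'(\xi_*)=0$. The orbit returns, and $p$ increases from $r(\xi_*)$. We may assume that $B^+$ is large. Let $\nu_\pm=-\frac12\pm\sqrt{B^+/2+1/4}$ and $h=p'-\nu_-p\ge r(\xi_*)$. On the final interval where $U\le-B^+/2$ we have $h'\ge\nu_+h$, and this interval has length at least $B^+/(2\epsilon)$. Since $h(\xi^+)=O(\sqrt{B^+})$, Lemma~\ref{descent} gives $(B^+)^{3/2}\le C|\ln r(\xi_*)|\le CB$.
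\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For large $m$ let $I_m$ be the closed interval with center $(3\pi\epsilon m)^{2/3}$ and radius $\ln^2m$, and let $R_m=I_m\times[-1,1]$. By Lemma~\ref{descent}, $\theta(\xi_*)<2\pi m$ on the left edge of $R_m$, and $\theta(\xi_*)>2\pi m+\pi$ on the right edge. The sets
\[
Q_m=\big\{(B,\sigma)\in R_m:\ 2\pi m+\tfrac\pi2\le\theta(\xi_*)\le2\pi m+\pi\big\}
\]
are compact and pairwise disjoint.

Let $m,m'\ge m_0$ with $m'\ge C_0m^{2/3}$, and write $I_{m'}=[l_-,l_+]$. If $m_0$ and $C_0$ are large, Lemma~\ref{exit} shows that $B^+<l_--1$ on the part of $Q_m$ where $\theta(\xi_*)=2\pi m+\frac\pi2$. It also shows that $|\sigma^+|\le\frac12$ on the compact set
\[
K_{m,m'}=\{(B,\sigma)\in Q_m:\ l_--1\le B^+\le l_++1\}.
\]
Define $\Phi$ on $R_m$ as follows. On $Q_m$ it is $B^+$ truncated to $[l_--1,l_++1]$. Where $\theta(\xi_*)<2\pi m+\frac\pi2$ it is $l_--1$, and where $\theta(\xi_*)>2\pi m+\pi$ it is $l_++1$. By Lemma~\ref{exit}, $\Phi$ is continuous. It lies below $I_{m'}$ on the left edge and above $I_{m'}$ on the right edge. The set $\Phi^{-1}(I_{m'})$ is contained in $K_{m,m'}$, where $\Phi=B^+$.

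Given a sequence satisfying \eqref{adm}, apply Lemma~\ref{cover} of the Appendix to the rectangles $R_{m_k}$, with $\Psi=\sigma^+$. We obtain an orbit that passes successively through the sets $K_{m_k,m_{k+1}}$. On the $k$th passage $p$ vanishes exactly when $\theta=\pi,2\pi,\dots,2m_k\pi$. The passage times are bounded below, so the solution exists on $\mathbb R$. If the sequence is bounded, only finitely many of these compact sets occur, so the solution is bounded. This proves i).

For ii), take the symbols $m_1+1,\dots,m_1+N$, with $m_1$ so large that every transition between them is allowed. Each $K_{m,m'}$ is compact, and its orbits return transversally to $U'=0$. So for small $|v|$ the corresponding return map $(B^+_v,\sigma^+_v)$ of \eqref{ode} is defined on $K_{m,m'}$, and each component is within $\frac14$ of its value at $v=0$.

By Tietze's theorem, extend $B_v^+-B^+$ to a continuous function on $R_m$ with values in $[-\frac14,\frac14]$, and add it to $\Phi$. The new function $\Phi_v$ satisfies the same edge conditions. Moreover $\Phi_v^{-1}(I_{m'})\subset K_{m,m'}$, where $\Phi_v=B_v^+$ and $|\sigma_v^+|<1$. Lemma~\ref{cover} now gives a horseshoe on the disjoint sets $\bigcup_{m'}K_{m,m'}$.
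\end{proof}

Together with \eqref{per} and the reduction of \eqref{sprott} in the Introduction, this gives the following.

\begin{corollary}
For $n=1$, equation \eqref{ode} has a horseshoe at some speed if and only if $\epsilon>0$, that is, if and only if $\gamma\delta>0$. For every $A>0$, Sprott's equation \eqref{sprott} has horseshoes on arbitrarily many symbols, positive topological entropy on a compact invariant set, and periodic orbits of arbitrarily large amplitude.
\end{corollary}

\section{Chaotic soliton trains for the Gardner equation and higher powers}
For $n\ge2$ we use a different mechanism, based on the soliton
\[
u_0(t)=\Big[\tfrac12(n+1)(n+2)\,\mathrm{sech}^2\tfrac{nt}2\Big]^{1/n},\qquad J=\int_{\mathbb R}u_0\,dt,\qquad M=\int_{\mathbb R}u_0^2\,dt .
\]
The argument also applies to $n=1$. Summing energy increments over successive pulses is the idea of the multi-pulse Melnikov method of Camassa, Kova\v ci\v c and Tin \cite{CKT}. Here the increments are of second order in the small parameter, and we obtain them from an exact identity.

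\begin{theorem}\label{trains}
Let $n\ge1$, $N\ge2$ and
\[
D\ge D_N=(N+1)\,\frac{n(n+2)J^2}{2(n+4)^2M}.
\]
There is $v_1$, uniform for $D$ in bounded sets, such that \eqref{ode} has a horseshoe on $N$ symbols whenever
\[
v\ge v_1,\qquad \epsilon=\frac{n}{n+4}\,v+D\sqrt v .
\]
The wave with symbols $m_k\in\{1,\dots,N\}$ consists of successive trains of $m_k$ pulses of height $v^{1/n}(u_0(0)+o(1))$. Pulses in one train are $O(v^{-1/2}\ln v)$ apart, and the gaps between trains have lengths between two positive constants. For the Gardner equation $D_N=(N+1)\pi^2/18$.
\end{theorem}
\begin{proof}
Put $\mu=v^{-1/2}$, $t=\xi/\mu$, $U=v^{1/n}u(t)$ and $\kappa=\epsilon/v=\frac n{n+4}+\mu D$. With primes denoting $d/dt$, \eqref{ode} is equivalent to
\begin{equation}\label{slow}
u''+\mu u'-u+\frac{u^{n+1}}{n+1}=\mu w,\qquad w'=-\kappa u .
\end{equation}
We write
\[
\chi=\frac{n+2}{n+4},\qquad j=\frac{nJ}{n+4},\qquad w_*=\frac{DM}{\chi J}.
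\]
The hypothesis on $D$ says that $w_*\ge(N+1)j/2$. All $o(1)$ terms refer to $\mu\to0$ and are uniform.

\emph{Step 1: a corrected energy.}
Let
\[
E=\frac{u'^2-u^2}2+\frac{u^{n+2}}{(n+1)(n+2)}-\mu wu,\qquad F=uu'+\frac\mu2u^2 .
\]
Direct differentiation gives
\[
E'=\mu(\kappa u^2-u'^2),\qquad F'=\frac{n+4}2u'^2-\frac n2u^2-(n+2)E-(n+1)\mu wu .
\]
Define $\eta=\mu^{-2}\big(E+\frac{2\mu}{n+4}F\big)-\frac12w^2$ and $x=u+\mu w$. Then
\begin{equation}\label{eta}
\mu^2\eta=\frac{u'^2-x^2}2+\frac{u^{n+2}}{(n+1)(n+2)}+\frac{2\mu}{n+4}F,
\end{equation}
and $\eta'=Du^2-2\chi E/\mu+(\mu D-\chi)wu$. Substituting $E/\mu=\mu(\eta+\frac12w^2)-\frac2{n+4}F$, we find that on bounded sets of $(u,u',w,\eta)$
\begin{equation}\label{etap}
\eta'=Du^2-\chi wu+\frac{4\chi}{n+4}uu'+O(\mu).
\end{equation}

Fix a bound $H_0\ge1$, to be specified in Step 4, and a large constant $H\ge H_0+2$. Let $Y=8H$. We use $(w,\eta)$ as coordinates on the sections $\Sigma_\pm=\{x=\mu Y,\ \pm u'>0\}$, in the range $|w|,|\eta|\le H$.

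\emph{Step 2: one pulse.}
We claim that an orbit starting on $\Sigma_+$ with $|w|,|\eta|\le H_0$ reaches $\Sigma_-$ transversally in time $O(\ln\frac1\mu)$, at the point
\begin{equation}\label{pulse}
\big(w-j,\ \eta+\chi J(w_*-w+\tfrac12j)\big)+o(1).
\end{equation}

Follow the orbit as long as $|w|,|\eta|\le H$, and fix a small $x_0>0$. In the range $\mu Y\le x\le x_0$ we have $|u-x|\le x/8$ and $2\mu^2|\eta|\le x^2/32$. So \eqref{eta} and $x'=u'-\mu\kappa u$ give $\frac12x\le|x'|\le2x$. The orbit therefore reaches $x=x_0$ in time $O(\ln\frac1\mu)$. This stretch contributes at most $Cx_0$ to $\int u\,dt$ and $\int u^2dt$, with $C$ absolute.

At $x=x_0$, \eqref{eta} shows that $(u,u')$ is within $o(1)$ of the soliton orbit. By continuous dependence, the orbit follows $u_0$ until $x$ comes back to $x_0$. Then $x'\le-\frac12x$ until $\Sigma_-$ is reached, with the same bounds as before.

Along the way $u>0$, $\int u\,dt\le J+1$ and $\int u^2dt\le M+1$. So \eqref{slow} and \eqref{etap} bound $|w|$ and $|\eta|$ by a constant depending only on $H_0$, $n$ and $D$. We choose $H$ larger than this constant, so that the restriction $|w|,|\eta|\le H$ is never reached.

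As $x_0$ is arbitrarily small, over the whole pulse $\int u\,dt\to J$ and $\int u^2dt\to M$. Hence $w$ drops by $j+o(1)$. Also $\int uu'\,dt\to0$, and
\[
\int wu\,dt=-\frac1\kappa\int ww'\,dt=J\big(w-\tfrac12j\big)+o(1),
\]
where $w$ on the right is the initial value. Integrating \eqref{etap} gives \eqref{pulse}.

\emph{Step 3: the passage between pulses.}
Let $y=x/\mu$, $q=u'/\mu$ and $\hat w=w+\mu\kappa q$. On bounded sets of $(y,q,w)$, equations \eqref{slow} and \eqref{eta} give
\begin{equation}\label{box}
y'=q+O(\mu),\quad q'=y+O(\mu),\quad \hat w'=\mu\kappa\hat w+O(\mu^2),\quad \eta=\tfrac12(q^2-y^2)+O(\mu),
\end{equation}
where the error terms are also $O(\mu)$ in $C^1$. Start on $\Sigma_-$ with $j/4\le w\le H_0$ and $|\eta|\le H_0$, and follow the orbit until $|y|=Y$ again or $\hat w=H$.

Since $(q-y)'=-(q-y)+O(\mu)$, the variable $q$ stays bounded. Also $\hat w$ increases at a rate comparable to $\mu$, so the passage ends in finite time. An exit through $|y|=Y$ is transverse. Indeed $y''=y+O(\mu)$, so a tangency cannot be reached from inside.

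Put $\eta_0=\chi Jj/16$. We use two consequences of \eqref{box}.
\begin{enumerate}[(a)]
\item If $|\eta|\ge\eta_0/2$ at entry, the orbit follows a hyperbola of $y'=q$, $q'=y$ for a bounded time, and $(w,\eta)$ changes by $o(1)$. It exits through $\Sigma_+$ if $\eta<0$, and through $y=-Y$ if $\eta>0$.
\item If $w$ increases by at least $j/2$, the passage lasts a time comparable to $1/\mu$. Then $q-y=O(\mu)$ at its end, and so $\eta=O(\mu)$ there.
\end{enumerate}

\emph{Step 4: the horseshoe.}
For $1\le m\le N$ let $I_m$ be the closed interval with center $w_*+mj/2$ and radius $j/8$. The rectangles $R_m=I_m\times[-\eta_0,\eta_0]\subset\Sigma_+$ are disjoint. Iterating the limiting map \eqref{pulse} $i$ times gives
\[
w_i=w-ij,\qquad \eta_i=\eta+\chi J\,i\,\big(w_*-w+\tfrac12ij\big).
\]
Choose $H_0$ to exceed all the numbers $|w_i|+1$ and $|\eta_i|+1$, for $(w,\eta)\in R_m$ and $0\le i\le m\le N$.

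On $R_m$ we have $w_i\ge3j/8$ for $i\le m$, and $\eta_i\le-5\eta_0$ for $1\le i<m$. By Step 2 and (a), every orbit from $R_m$ makes $m$ pulses and arrives on $\Sigma_-$ at $(w_m,\eta_m)+o(1)$. Here $w_m\le w_*-3j/8$. Moreover $\eta_m\ge\eta_0$ on the left edge of $R_m$, and $\eta_m\le-\eta_0$ on the right edge.

Consider the passage that follows. If it ends at $y=Y$ with $\hat w<H$, let $\Phi$ be the smaller of $H-1$ and the final value of $w$. In all other cases let $\Phi=H-1$. Because exits are transverse and $\hat w$ is increasing, $\Phi$ is continuous on $R_m$.

By (a), $\Phi=H-1$ on the left edge and $\Phi<w_*$ on the right edge. These values lie respectively above and below every $I_{m'}$. Where $\Phi\in I_{m'}$, the orbit returns to $\Sigma_+$ with $w=\Phi$, and (b) shows that $|\eta|<\eta_0$ there. Lemma~\ref{cover} gives the horseshoe. The description of the waves follows from Step 2, (a) and (b). For $n=2$ we have $J=\sqrt6\,\pi$ and $M=12$, which gives the stated value of $D_N$.
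\end{proof}

\section{Conclusion}
The perturbed KdV--Burgers equation has chaotic traveling waves exactly when the coefficients $\gamma$ and $\delta$ have the same sign. It also has Shil'nikov homoclinic orbits. These do not exist throughout the saddle-focus region, as claimed in \cite{MA}, but they do exist near the curve of double eigenvalues. The Gardner equation, and each equation with a higher power, has chaotic soliton trains at large speeds. This is consistent with the regular behavior reported for $n=2$ in \cite{MA}, which concerned small negative speeds.

The horseshoes of Theorems~\ref{main} and \ref{trains} are topological. We do not prove that they are hyperbolic, and we make no claim about chaotic attractors or about the stability of the waves as solutions of \eqref{pde}. The constants $\vartheta_0$, $v_0$ and $v_1$ are not computed.

\appendix
\section{Covering lemma and entropy}
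The following lemma is a version of the covering arguments of \cite{KY,ZG}.

\begin{lemma}\label{cover}
For $k\in\mathbb Z$ let $R_k=I_k\times[-h,h]$, where $I_k$ is a compact interval. Let $\Phi_k:R_k\to\mathbb R$ be continuous, with values strictly below $I_{k+1}$ on one vertical edge and strictly above $I_{k+1}$ on the other. Let $\Psi_k:\Phi_k^{-1}(I_{k+1})\to[-h,h]$ be continuous. Then there are $\zeta_k\in\Phi_k^{-1}(I_{k+1})$ with $(\Phi_k,\Psi_k)(\zeta_k)=\zeta_{k+1}$ for all $k$. If the data are periodic in $k$, then $(\zeta_k)$ can be chosen with the same period.
\end{lemma}
\begin{proof}
Extend each $\Psi_k$ to a continuous map $R_k\to[-h,h]$, periodically in $k$ if the data are periodic. Let $\pi_k$ be the nearest-point projection onto $I_k$. Let $s_k=1$ if $\Phi_k$ is below $I_{k+1}$ on the left edge, and $s_k=-1$ otherwise. Writing $\zeta_k=(x_k,y_k)$, define a continuous self-map of the compact convex set $\prod_kR_k$ by
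\[
\zeta_k\mapsto\Big(\pi_k\big(x_k-s_k(\Phi_k(\zeta_k)-x_{k+1})\big),\ \Psi_{k-1}(\zeta_{k-1})\Big).
\]
By the Schauder--Tychonoff theorem it has a fixed point. In the periodic case we apply that theorem to the invariant subset of periodic sequences. An endpoint of $I_k$ is moved strictly inward, so at a fixed point each $x_k$ is interior. Hence $\Phi_k(\zeta_k)=x_{k+1}$ and $\Psi_k(\zeta_k)=y_{k+1}$.
\end{proof}

Finally, we recall why a horseshoe has the properties stated in the Introduction. It contains infinitely many periodic points, and a closed orbit meets the compact transverse set $\bigcup_iK_i$ only finitely often. So there are infinitely many closed orbits.

The orbits through all sequences $(\zeta_k)$ form a compact invariant set. Suppose two of them start in $\bigcup_iK_i$ and stay within a small distance $r$ of each other up to time $(L+1)\max\tau$. If their $k$th return times differ by at most $Cr$, then their $k$th return points are close, and so lie in the same $K_i$. By the uniform continuity of $\tau$ their next return times are close, and transversality improves this difference to $Cr$ again. By induction the two orbits have the same first $L$ symbols. Thus there are $N^L$ orbits that are $r$-separated over this time, and the topological entropy is at least $\ln N/\max\tau$.

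\end{document}
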